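\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}

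\title{Twisted Pure Spinors of Every Rank\\ and Parallel Even-Clifford Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herrera and Santana proved that a parallel twisted pure spinor of rank $r\ge3$ induces a parallel even-Clifford Hermitian structure, and exhibited such spinors for $r=3$ and for $r=7$ in dimension~$8$. We prove the converse for every $r\ne4$, on an arbitrary Riemannian manifold. In rank $4$ the converse is false, and we find all the complete simply connected counterexamples. We also determine, for every ${\rm Cl}_r^0$-module $\R^n$, all the exponents $m$ for which it is induced by a twisted pure spinor in $\Delta_n\otimes\Delta_r^{\otimes m}$. For $r\ge5$ we solve the same problem for parallel spinors on all complete simply connected manifolds.
\end{abstract}

\section{Introduction}

The classification theorem of Moroianu and Semmelmann \cite[Theorem 2.14]{MS} shows that a complete simply connected Riemannian manifold of dimension $n>8$ with a parallel even Clifford structure of rank $r\ge5$ is either flat or, up to duality, one of the symmetric spaces in Table~\ref{tab}. The last column of the table is explained below.

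\begin{table}[h!]\centering
\begin{tabular}{|c|c|c|l|}\hline
$r$ & $M$ & $n$ & exponents $m$\\\hline
5 & $\Sp(s+2)/\Sp(s)\times\Sp(2)$ & $8s$ & $m\ge2s$ even\\
6 & $\SU(s+4)/{\rm S}({\rm U}(s)\times{\rm U}(4))$ & $8s$ & $m\ge2s$ even\\
8 & $\SO(s+8)/\SO(s)\times\SO(8)$ & $8s$ & $m\ge2s$ even, or $m\ge s$ with $m-s$ even\\
9 & $F_4/\Spin(9)$ & 16 & $m\ge2$\\
10 & $E_6/\Spin(10){\rm U}(1)$ & 32 & $m\ge4$ even\\
12 & $E_7/\Spin(12)\Sp(1)$ & 64 & $m\ge6$ even\\
16 & $E_8/\Spin^+(16)$ & 128 & $m\ge10$\\\hline
\end{tabular}
\caption{Parallel even Clifford structures ($s\ge2$) and their twisted pure spinors.}\label{tab}
\end{table}

In low rank or dimension, the same notion covers K\"ahler, quaternion-K\"ahler and $\Spin(7)$ geometry. Herrera and Santana \cite{HS} proposed to describe these geometries by a single kind of spinor. Let $(f_1,\dots,f_r)$ be an orthonormal basis of $\R^r$, $r\geq 3$, and let $f_{kl}=f_kf_l\in\mathfrak{spin}(r)$ act on the tensor power $\Delta_r^{\otimes m}$ of the spin representation. A spinor $\phi\in\Delta_n\otimes\Delta_r^{\otimes m}$ has associated $2$-forms and endomorphisms \cite{EH}
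\begin{gather}\label{eq:eta}
\eta^\phi_{kl}(X,Y)=\operatorname{Re}\langle X\wedge Y\cdot f_{kl}\cdot\phi,\phi\rangle=\langle\hat\eta^\phi_{kl}X,Y\rangle,\qquad X,Y\in\R^n,
\end{gather}
and it is called a \emph{twisted pure spinor} if
\begin{gather}\label{eq:pure}
\big(\eta^\phi_{kl}+2f_{kl}\big)\cdot\phi=0,\qquad \big(\hat\eta^\phi_{kl}\big)^2=-\Id\qquad(1\le k<l\le r).
\end{gather}
In that case $f_{kl}\mapsto\hat\eta^\phi_{kl}$ makes $\R^n$ a module over the even Clifford algebra ${\rm Cl}_r^0$ \cite[Proposition~3.11]{HS}, which we say is \emph{induced} by $\phi$. The main theorem \cite[Theorem 4.5]{HS} asserts that a parallel twisted pure spinor field induces a parallel even-Clifford Hermitian structure, so that the holonomy algebra normalizes $\mathfrak{spin}(r)$. Solutions of the nonlinear system \eqref{eq:pure} are given in \cite{HS} for $(n,r,m)=(4m,3,m)$ and $(8,7,1)$, and the converse is proved there in these two cases.

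Our aim is to settle the existence problem and the converse in all ranks. We prove the following.
\begin{itemize}\itemsep=0pt
\item Every ${\rm Cl}_r^0$-module $\R^n$ is induced by a twisted pure spinor for \emph{every} $m\ge1$, apart from an explicit list of exceptions in dimensions $4$, $8$, $12$, $16$ and $128$ (Theorem~\ref{thm:existence}).
\item On any Riemannian manifold, every almost even-Clifford Hermitian structure of rank $r\ne4$ is induced by a twisted pure spinor field with $m=n/4$. This field is parallel if and only if the structure is parallel (Theorem~\ref{thm:converse}).
\item A parallel structure of rank $4$ on a complete simply connected manifold splits it as $M_+\times M_-$, say with $\dim M_+\ge\dim M_-$. The converse fails precisely when $\dim M_+>\dim M_->0$ and $M_+$ has an irreducible factor of more than half its dimension (Theorems~\ref{thm:converse} and~\ref{thm:rank4}).
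\item For $r\ge5$ we find all the exponents $m$ of parallel twisted pure spinors on complete simply connected manifolds (Theorem~\ref{thm:exponents}). For the spaces in Table~\ref{tab} they form the last column.
\end{itemize}
We do not determine the full set of exponents for all Riemannian products in ranks $3$ and $4$.

The method is to prescribe the module first. The first equation in \eqref{eq:pure} then says that $\phi$ is $\Spin(r)$-invariant, and what remains is the condition that one symmetric endomorphism $B^\phi$ be the identity. A canonical solution comes from the classical pure spinors of the complex structures in the twistor fibre of Arizmendi and Hadfield \cite{AHa}. For small $m$ we also need untwisted spinors fixed by $\Spin(r)$. In high rank we obtain them by averaging another classical pure spinor, whose matrix coefficient turns out to be nonnegative.

The structure groups of even-Clifford manifolds and their lifts to the spin group were studied in \cite{AH,AGH}. Artacho and Hofmann \cite{AHo} found that the least odd exponent of an invariant twisted spinor is $2k+1$ on $\mathbb{HP}^{2k+1}$, where the spinor is pure, and $3$ on $F_4/\Spin(9)$. Our results agree with these values. Parallel twisted pure spinors have recently been applied to the stability of Einstein metrics \cite{Ar}. Our calculations on symmetric spaces rest on Parthasarathy's formula \cite{Pa,GKRS}.

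The contents are arranged as follows. Section~\ref{sec:prelim} collects facts on representations and twisted Spin structures. Section~\ref{sec:spinors} solves the algebraic existence problem. Section~\ref{sec:holonomy} treats spinor fields and holonomy.

\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite{HS}, and the standard facts on Clifford algebras can be found in \cite{LM}.

\subsection{Spinors and complex structures}

Let $V$ be a Euclidean space of even dimension $n$ with orthonormal basis $(e_\alpha)$. Let $\Delta(V)=\Delta_n$ be the irreducible complex module of its Clifford algebra, where $X\cdot X=-|X|^2$. Vectors act by skew-Hermitian operators. A skew-symmetric endomorphism $A$ corresponds to
\begin{gather}\label{eq:tilde}
\tilde A=\frac14\sum_\alpha e_\alpha\cdot Ae_\alpha\in\mathfrak{spin}(V),\qquad[\tilde A,X]=AX .
\end{gather}
For an orthogonal sum $V=\bigoplus V_i$ of even-dimensional spaces, $\Delta(V)$ is the graded tensor product of the $\Delta(V_i)$.

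If $J$ is an orthogonal complex structure, then $\Delta(V)\cong\bigwedge^*(V,J)$ as an $\SU(V,J)$-module. Multiplication by a vector changes the degree by $\pm1$, and $\tilde J$ acts in degree $p$ by $\ii(p-n/4)$. We write $\psi_J$ for a unit vector of top degree. It is a classical pure spinor, and
\begin{gather}\label{eq:character}
\tilde A\psi_J=-\tfrac{\ii}{4}\tr(AJ)\,\psi_J\qquad\text{if }[A,J]=0 .
\end{gather}

\subsection{Representations of the spin group}

Let $K=\Spin(r)$, $r\ge3$, with Lie algebra $\fk$. The coordinates of a weight $\lambda=(\lambda_1,\lambda_2,\dots)$ are its values on $-\frac\ii2f_{12},-\frac\ii2f_{34},\dots$, and weights are ordered lexicographically. Let $\Gamma_\lambda$ be the irreducible representation of highest weight $\lambda$. For $r\geq5$, $\cH_j=\Gamma_{(j,0,\dots,0)}$ is the space of harmonic polynomials of degree $j$ on $\R^r$. A \emph{spin module} is $\Delta_r$ for odd $r$, and one of $\Delta_r^\pm$ for even $r$.

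\begin{Lemma}\label{lem:reps}
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $\Gamma_\lambda$ occurs in $\Delta_r^{\otimes m}$ if and only if $m-2\lambda_1$ is an even nonnegative integer.
\item[$(2)$] The triples $(\lambda,\mu,\nu)$ with $\Gamma_\nu\subset\Gamma_\lambda\otimes\Gamma_\mu$ are closed under addition. In particular, $\cH_j\subset\cH_p\otimes\cH_p$ for even $j\le2p$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The condition in (1) is necessary because the weights of $\Delta_r$ have coordinates $\pm\frac12$. The spin modules have $\lambda_1=\frac12$. The other fundamental representations have $\lambda_1=1$ and occur in $\Delta_r^{\otimes2}$, as does the trivial one. Taking Cartan products proves sufficiency.

Part (2) is the well-known consequence of the Borel--Weil theorem obtained by multiplying invariant sections on a product of three flag manifolds. For the last assertion, start from $\cH_0\oplus\cH_2\subset\cH_1\otimes\cH_1$.
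\end{proof}

\begin{Theorem}[Parthasarathy \cite{Pa}]\label{thm:Pa}
Let $\fg=\fh\oplus V$ be a compact semisimple symmetric pair with $\operatorname{rank}\fg=\operatorname{rank}\fh$, and let $\rho_\fg$, $\rho_\fh$ be the half sums of compatible positive roots. The highest weights of the $\fh$-module $\Delta(V)$ are the $x-\rho_\fh$, where $x$ runs through the $\fh$-dominant elements of the Weyl orbit of $\rho_\fg$.
\end{Theorem}

This orbit consists of the regular integral weights of length $|\rho_\fg|$, because a regular dominant integral weight is the sum of $\rho_\fg$ and a dominant weight.

\subsection{Linear even-Clifford Hermitian structures}

A \emph{module of rank $r$} is a Euclidean space $V=\R^n$ with a unital homomorphism $\Psi\colon{\rm Cl}_r^0\to\End(V)$ such that the $J_{kl}=\Psi(f_{kl})$, $k\ne l$, are skew-symmetric. There are two irreducible modules $\tilde\Delta_r^\pm$ if $4\mid r$, and one otherwise. Their dimension $d_r$ is a power of $2$, with
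\begin{gather*}
d_3=d_4=4,\qquad d_5=\dots=d_8=8,\qquad d_9=16,\qquad d_{15}=d_{16}=128,\qquad d_r\ge256\ \text{ for }r\ge17 .
\end{gather*}
We call the rank \emph{real} if $r\equiv0,\pm1\pmod 8$. In a real rank, the complexification of an irreducible module is a spin module. In the other ranks, an irreducible module is a spin module regarded as a real vector space. A module is \emph{isotypic} if its irreducible summands are all isomorphic. It is \emph{asymmetric} if $r=4$ and $\tilde\Delta_4^+$, $\tilde\Delta_4^-$ occur with different positive multiplicities.

The group $K$ acts on $V$ by $\Psi$, and on $\Delta(V)$ by the lift $K\to\Spin(V)$. The element $-1\in K$ anticommutes with multiplication by vectors. Hence its $(+1)$- and $(-1)$-eigenspaces $\Delta^0(V)$ and $\Delta^1(V)$ are the two half-spinor spaces, and every irreducible $K$-submodule lies in one of them. For $r=8$, triality gives
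\begin{gather}\label{eq:triality}
\Delta\big(\tilde\Delta_8^\pm\big)\cong\cH_1\oplus\Delta_8^\mp .
\end{gather}

Let $C$ be the group of all isometries of $V$ commuting with $\Psi$, and $\fc$ its Lie algebra. The algebras $\Psi(\fk)\oplus\fc$ are computed in \cite{AH} and are those listed in \cite[Theorem 4.5]{HS}. Since $C$ lies in the simply connected group $\Sp(n/4)$ determined by $J_{12}$ and $J_{13}$, it also lifts to $\Spin(V)$. Its action on $\Delta(V)$ commutes with $K$ and fixes $\psi_{J_{12}}$.

\subsection{Almost even-Clifford Hermitian structures and twisted Spin structures}

Let $M$ be a connected Riemannian manifold. An \emph{almost even-Clifford Hermitian structure} of rank $r$ consists of an oriented Euclidean bundle $F$ of rank $r$ and a morphism $\Psi\colon{\rm Cl}^0(F)\to\End(TM)$ making each tangent space a module. These modules are all isomorphic to a single module $V$. The structure is \emph{parallel} for a metric connection $\theta$ on $F$ if $\Psi$ intertwines $\theta$ and the Levi-Civita connection. As in \cite{HS,MS}, for even $r$ the bundle $F$ may be projective. Thus its structure group is $K/Z_F$, where $Z_F=\{\pm1\}$ for a vector bundle and $Z_F$ is the centre of $K$ in the projective case.

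A \emph{twisted Spin structure} is a lift of the structure group $\SO(n)\times K/Z_F$ of the pair $(TM,F)$ to $(\Spin(n)\times K)/Z$, for a subgroup $Z\subset\{\pm1\}\times Z_F$ not containing $(-1,1)$. Its spinor bundle $S(M,F,m)$ has fibre $(\Delta_n\otimes\Delta_r^{\otimes m})^Z$. If $F$ is a vector bundle, the possible groups are $\Spin^r(n)$, $\Spin(n)\times\Spin(r)$ and $\Spin(n)\times\SO(r)$. The fibre is then all of $\Delta_n\otimes\Delta_r^{\otimes m}$ for the admissible parities of $m$, exactly as in \cite[Section~2.2]{HS}.

\section{Twisted pure spinors}\label{sec:spinors}

In this section $V=\R^n$ is a module of rank $r\ge3$. We write $\cT(V)$ for the set of $m\ge1$ such that $V$ is induced by a twisted pure spinor in $\Delta_n\otimes\Delta_r^{\otimes m}$.

\subsection{The symmetric endomorphism associated to an invariant spinor}

Formula \eqref{eq:eta} makes sense for $\phi\in\Delta(V)\otimes W$, where $W$ is any unitary representation of $K$. We call $\phi$ \emph{invariant} if it is fixed by the diagonal action of $K$, that is, if $f_{kl}\cdot\phi=-\tilde J_{kl}\phi$.

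Given an orthogonal decomposition $V=V_1\oplus\dots\oplus V_s$ into submodules, with projections $P_i$, put $J^{(i)}_{kl}=P_iJ_{kl}$ and
\begin{gather*}
Q_{ih}=Q_{hi}=-\sum_{k<l}\tilde J^{(i)}_{kl}\tilde J^{(h)}_{kl},\qquad Q_i=\sum_hQ_{ih},\qquad Q=\sum_iQ_i .
\end{gather*}
These Hermitian operators on $\Delta(V)$ commute with $K$, and $Q\geq0$ is the Casimir operator. We call $\phi$ \emph{homogeneous} if it lies in one of the spaces $\Delta^{\epsilon_1}(V_1)\otimes\dots\otimes\Delta^{\epsilon_s}(V_s)\otimes W$.

\begin{Lemma}\label{lem:B}
For invariant $\phi$ there is a unique symmetric endomorphism $B^\phi$ of $V$, commuting with $\Psi$, such that $\hat\eta^\phi_{kl}=B^\phi J_{kl}$ for all $k<l$. It satisfies $B^{c\phi}=cB^\phi c^{-1}$ for $c\in C$, and
\begin{gather}\label{eq:trace}
\binom r2\tr\big(P_iB^\phi\big)=4\langle Q_i\phi,\phi\rangle .
\end{gather}
Moreover:
\begin{enumerate}\itemsep=0pt
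\item[$(1)$] If $\phi$ is homogeneous, then $B^\phi$ preserves each $V_i$, and is scalar on each irreducible $V_i$.
\item[$(2)$] If $V'$ is another module and $\sigma\in\Delta(V')^K$ is a unit vector, then $B^{\phi\otimes\sigma}=B^\phi\oplus0$ on $V\oplus V'$.
\item[$(3)$] A spinor in $\Delta_n\otimes\Delta_r^{\otimes m}$ is twisted pure and induces $V$ if and only if it is invariant and its endomorphism is $\Id$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The map $\fk\to\End(V^\C)$, $f_{kl}\mapsto\hat\eta^\phi_{kl}$, is $K$-equivariant, and $V^\C$ is a sum of spin modules. For spin modules $E$ and $E'$, the usual decomposition of $\operatorname{Hom}(E,E')$ into forms shows that $\operatorname{Hom}_K(\fk^\C,\operatorname{Hom}(E,E'))$ is one-dimensional if $E\cong E'$ and zero otherwise. Hence $\hat\eta^\phi_{kl}=B^\phi J_{kl}$ for some $B^\phi$ commuting with $\Psi$. Being a product of commuting real skew-symmetric maps, $B^\phi=-\hat\eta^\phi_{12}J_{12}$ is real and symmetric. Equivariance under $C$ is clear. By \eqref{eq:tilde},
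\begin{gather*}
\tr\big(P_iB^\phi\big)=\sum_\alpha\eta^\phi_{kl}\big(e_\alpha,J^{(i)}_{kl}e_\alpha\big)=4\operatorname{Re}\big\langle\tilde J^{(i)}_{kl}f_{kl}\cdot\phi,\phi\big\rangle=-4\big\langle\tilde J^{(i)}_{kl}\tilde J_{kl}\phi,\phi\big\rangle,
\end{gather*}
and summation gives \eqref{eq:trace}.

If $X\in V_i$, $Y\in V_h$ and $i\ne h$, then $X\wedge Y$ changes the parities $\epsilon_i$ and $\epsilon_h$. This gives (1), since the eigenspaces of $B^\phi$ are submodules. It also gives the vanishing of the mixed blocks in (2). The block on $V'$ vanishes because $f_{kl}\mapsto\langle f_{kl}\cdot\phi,\phi\rangle$ is an invariant linear form on $\fk$, hence zero.

Finally, $\hat\eta_{kl}^\phi=J_{kl}$ means that $\eta^\phi_{kl}=2\tilde J_{kl}$ in the Clifford algebra. Under this condition \eqref{eq:pure} says exactly that $\phi$ is invariant, which proves (3).
\end{proof}

We say that invariant spinors $\phi$ and $\phi'$ \emph{do not interact} if all the products $\langle X\wedge Y\cdot f_{kl}\cdot\phi,\phi'\rangle$ vanish. Then $B^{\phi+\phi'}=B^\phi+B^{\phi'}$.

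For an irreducible $K$-submodule $U\subset\Delta(V)$, let $\phi_U$ be a unit invariant vector in $U\otimes U^*$ and put $B_U=B^{\phi_U}$. If $U$ is trivial then $B_U=0$, and otherwise $\tr B_U>0$ by \eqref{eq:trace}. We call $U$ \emph{balanced} if $B_U$ is a positive multiple of $\Id$. If $V$ is irreducible, every nontrivial $U$ is balanced.

\begin{Lemma}\label{lem:criterion}
We have $m\in\cT(V)$ if and only if $\Id=\sum t_iB_{U_i}$, with $t_i>0$, for some irreducible submodules $U_i\subset\Delta(V)$ whose abstract direct sum embeds in $\Delta_r^{\otimes m}$. The spinor can be chosen fixed by a given subgroup of $C$ if and only if the $U_i$ can be chosen pointwise fixed by it. In particular, $m\in\cT(V)$ implies $m+2\in\cT(V)$.
\end{Lemma}
\begin{proof}
Take any orthogonal decomposition of the self-dual representation $\Delta_r^{\otimes m}$ into irreducible summands $W_i$. The components of an invariant spinor do not interact. Each nonzero component is an equivariant map $W_i^*\to\Delta(V)$, hence a multiple of $\phi_{U_i}$, where $U_i$ is its image. Now apply Lemma~\ref{lem:B}(3). The last assertion holds because $\C\subset\Delta_r^{\otimes2}$.
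\end{proof}

\begin{Lemma}\label{lem:cyclic}
Let $V=V_1\oplus\dots\oplus V_s$ with all $V_i$ irreducible, and let $U_i\subset\Delta(V_i)$ be copies of one irreducible representation $U_0$. Then every nontrivial irreducible $\Gamma\subset U_0^{\otimes s}$ has a balanced copy in $U_1\otimes\dots\otimes U_s$.
\end{Lemma}
\begin{proof}
Identify each $U_i$ unitarily with $U_0$. The cyclic permutation of the factors commutes with $K$ and permutes the $Q_i$ cyclically. Choose an eigenvector $\phi$ of this permutation in $(U_0^{\otimes s}\otimes\Gamma^*)^K$. Then $\phi$ is homogeneous, and the numbers $\langle Q_i\phi,\phi\rangle$ are equal and have positive sum. Lemma~\ref{lem:B} shows that $B^\phi$ is a positive scalar.
\end{proof}

\begin{Remark}\label{rem:34}
For $r=3$ let $\Sigma^p$ be the $p$-th symmetric power of $\Delta_3$, on which $Q=p(p+2)$. If $n=4a$ and $U\cong\Sigma^p$ is balanced or trivial, then \eqref{eq:trace} gives
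\begin{gather}\label{eq:rank3}
B_U=\frac{p(p+2)}{3a}\,\Id .
\end{gather}
For $r=4$ we have $K=K_+\times K_-$, and we write $V=V_+\oplus V_-$ for the isotypic decomposition, with dimensions $4a$ and $4b$. The factor $K_\pm\cong\Spin(3)$ makes $V_\pm$ a module of rank $3$ and acts trivially on $V_\mp$. We denote its representations by $\Sigma^p_\pm$. An invariant $\phi$ is a $K_\pm$-invariant element of $\Delta(V_\pm)\otimes(\Delta(V_\mp)\otimes W)$, and so has rank $3$ endomorphisms $B^\phi_\pm$. Then
\begin{gather}\label{eq:rank4}
B^\phi=B^\phi_+\oplus B^\phi_- .
\end{gather}
Indeed, $B^\phi$ preserves $V_\pm$ and $\eta^\phi_{12}(X,Y)=-\operatorname{Re}\langle X\wedge Y\cdot\tilde J_{12}\phi,\phi\rangle$. For $X,Y\in V_\pm$, the part of $\tilde J_{12}$ coming from $V_\mp$ contributes a value of an invariant linear form on the Lie algebra of $K_\mp$, which is zero.
\end{Remark}

\subsection{The canonical pure spinor}

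Let $\cU(V)\subset\Delta(V)$ be the span of the $K$-orbit of the classical pure spinor $\psi_{J_{12}}$.

\begin{Proposition}\label{prop:canonical}
The representation $\cU(V)$ is irreducible with $\lambda_1=n/8$, and is fixed pointwise by~$C$. For $r\ge5$ it is isomorphic to $\cH_{n/8}$. If $V$ is not asymmetric, then $\cU(V)$ is balanced, so that $V$ is induced by a $C$-invariant twisted pure spinor with $m=n/4$.
\end{Proposition}
\begin{proof}
The largest eigenvalue of $-\frac\ii2\tilde J_{12}$ is $n/8$, and its eigenspace is the line through $\psi=\psi_{J_{12}}$. Hence $\psi$ is a highest weight vector. The group $C$ fixes $\psi$ and commutes with $K$. By \eqref{eq:character}, $\lambda_t=-\frac18\tr(J_{2t-1,2t}J_{12})$. For $r\ge5$ and $t\ge2$ this is zero, because the product anticommutes with $J_{1l}$ for any $l\notin\{1,2,2t-1,2t\}$.

Decompose $V$ into irreducible modules $V_i$. The spinor $\psi$ is the tensor product of the corresponding spinors of the $V_i$. So $\cU(V)$ is the Cartan component of $\bigotimes\cU(V_i)$, which has multiplicity one. If $r\ne4$ or $V$ is isotypic, the $\cU(V_i)$ are all isomorphic, and $\cU(V)$ is balanced by Lemma~\ref{lem:cyclic}. For $r=4$ we have $\cU(V)\cong\Sigma_+^a\otimes\Sigma_-^b$, and Remark~\ref{rem:34} gives
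\begin{gather}\label{eq:canonical4}
B_{\cU(V)}=\frac{a+2}{3}\,\Id_{V_+}\oplus\frac{b+2}{3}\,\Id_{V_-},
\end{gather}
which is scalar if $a=b$. Lemmas \ref{lem:reps} and \ref{lem:criterion} finish the proof.
\end{proof}

In particular, the bound $\fk\oplus\fc$ for the annihilator of a twisted pure spinor \cite[Lemma 3.15]{HS} is attained for every module which is not asymmetric.

\subsection{Existence of pure spinors with a given exponent}

\begin{Theorem}\label{thm:existence}
Let $V=\R^n$ be a module of rank $r\ge3$ and let $m\ge1$. Then $V$ is induced by a twisted pure spinor in $\Delta_n\otimes\Delta_r^{\otimes m}$, except precisely in the following cases:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $r\in\{3,4\}$, $n=4$ and $m$ is even;
\item[$(2)$] $r\in\{3,4\}$, $V$ is isotypic and $(n,m)=(8,1)$ or $(12,2)$;
\item[$(3)$] $(n,r)=(16,9)$ and $m=1$;
\item[$(4)$] $(n,r)=(128,16)$ and $m\le9$.
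\end{enumerate}
\end{Theorem}

The proof takes up the rest of this section. By Lemma~\ref{lem:criterion}, all exponents occur as soon as $1$ and $2$ do.

\subsubsection{Rank $r\ge5$: the general case}

Put $j=d_r/8$, which is either $1$ or even.

\begin{Lemma}\label{lem:fixed}
If $V$ is irreducible, $r\ge5$ and $r\ne8,9,16$, then $\Delta(V)^K\ne0$.
\end{Lemma}
\begin{proof}
If the rank is not real, $K$ preserves a complex structure on $V$ and so fixes its classical pure spinor. If $r=7$ or $15$, then $V$ is the restriction of a module of rank $r+1$. By Proposition~\ref{prop:canonical}, $\Delta(V)$ then contains the harmonic polynomials of degree $j$ on $\R^{r+1}$, and $K$ fixes a zonal harmonic.

In the remaining cases $r\ge17$, so $256$ divides $n$. Consider the orthogonal complex structure
\begin{gather*}
I=\Psi(f_1f_2\cdots f_6)=J_{12}J_{34}J_{56}
\end{gather*}
and the function $\chi(g)=\langle g\psi_I,\psi_I\rangle$ on $K$. We claim that $\chi\ge0$. Since $\chi(1)=1$, it then follows that the fixed spinor $\int_Kg\psi_I\,dg$ is nonzero.

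The connected semisimple subgroup $K_0=\Spin(6)\Spin(r-6)$ commutes with $I$, so it fixes $\psi_I$. By the Cartan decomposition of the symmetric pair $(K,K_0)$, it suffices to evaluate $\chi$ at
\begin{gather*}
g=\exp\bigg(\sum_{t=1}^6x_tf_{t,t+6}\bigg),\qquad x_t\in\R .
\end{gather*}
The complex structures $A_t=J_{t,t+6}$ commute with each other and anticommute with $I$. Thus $V$ is the orthogonal sum of the $32$ subspaces
\begin{gather*}
V_\epsilon=\{X\in V \mid A_tX=\epsilon_tA_1X\ \text{for all }t\},\qquad\epsilon\in\{\pm1\}^6,\quad\epsilon_1=1 .
\end{gather*}
They all have dimension $n/32$, because for $t\ge2$ the map $J_{t,13}$ changes only the sign $\epsilon_t$. Each $V_\epsilon$ is preserved by $I$ and $A_1$, and splits into $n/128$ quaternionic lines.

On one such line, $\tilde I$ and $\tilde A_1$ act on the two-dimensional half-spinor space containing $\psi_I$ as anticommuting operators of square $-1$. Hence $\langle\exp(x\tilde A_1)\psi_I,\psi_I\rangle=\cos x$ there. Taking the tensor product over all the lines,
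\begin{gather*}
\chi(g)=\prod_\epsilon\cos(\epsilon_1x_1+\dots+\epsilon_6x_6)^{n/128}.
\end{gather*}
The exponent is even, which proves the claim.
\end{proof}

\begin{Proposition}\label{prop:two}
If $r\ge5$ and $(n,r)\ne(16,9),(128,16)$, then $2\in\cT(V)$.
\end{Proposition}
\begin{proof}
Suppose first that $V$ has $s\ge2$ irreducible summands. By Lemma~\ref{lem:cyclic}, with $U_i=\cU(V_i)$, it suffices to find a constituent of $\cH_j^{\otimes s}$ with $\lambda_1=1$. The product $\cH_j\otimes\cH_j\cong\End(\cH_j)$ contains the trivial and the adjoint representations, and also $\cH_j$ if $j$ is even. So $\cH_j^{\otimes s}$ contains the adjoint representation unless $j=1$ and $s$ is odd, in which case it contains $\cH_1$.

Now let $V$ be irreducible. For $r=8$ use \eqref{eq:triality}. Otherwise take $0\ne\sigma\in\Delta(V)^K$. The real span of the spinors $X\cdot Y\cdot\sigma$ is a quotient of $V\otimes V$ of dimension at least $n\ge8$. Since $\dim(V\otimes V)^K\le4$, the group $K$ acts nontrivially on it. Hence $\Delta(V)$ contains a nontrivial constituent of $V^\C\otimes V^\C$. This constituent is balanced and occurs in $\Delta_r^{\otimes2}$.
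\end{proof}

\begin{Proposition}\label{prop:one}
If $r\ge5$ and $(n,r)\ne(16,9),(128,16)$, then $1\in\cT(V)$.
\end{Proposition}
\begin{proof}
Call a module $V$ \emph{good} if $\Delta(V)^K\ne0$ and $1\in\cT(V)$.

\emph{Step 1. Let $E$ be a spin module, regarded as a real module. Then $E$ is good, and $V'\oplus E$ is good whenever $V'$ is.}

In $\Delta(E)=\bigwedge^*E$ take $U=\bigwedge^1E$. The circle of unit complex numbers lies in $C$ and acts on $U$ by scalars, so $B_U$ is complex linear. By Schur's lemma $U$ is balanced, and we obtain a pure spinor $\phi\in U\otimes\Delta_r$. A unit vector $\sigma$ of top degree is fixed by $K$, so $E$ is good.

Let $\phi'$ and $\sigma'$ be a pure spinor with $m=1$ and a unit fixed spinor for $V'$. The spinors $\phi'\otimes\sigma$ and $\sigma'\otimes\phi$ do not interact, because $\dim_\C E\ge4$ and $X\wedge Y$ changes the degree in $\bigwedge^*E$ by at most two. By Lemma~\ref{lem:B}(2) their sum has endomorphism $\Id$. Also $\sigma'\otimes\sigma$ is fixed.

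\emph{Step 2. In a real rank the following modules are good: the irreducible ones if $r\ne8,9,16$, and, if $8\mid r$, the modules $\tilde\Delta_r^+\oplus\tilde\Delta_r^-$ and $\tilde\Delta_r^\pm\oplus\tilde\Delta_r^\mp\oplus\tilde\Delta_r^\mp$.}

Write $V=V_1\oplus\dots\oplus V_s$, $s\le3$, in the given order. There is a homogeneous unit spinor $\sigma\in\Delta(V)^K$. For $s=1$ this is Lemma~\ref{lem:fixed}. For $s=2$ take $\sigma$ in $\cH_j\otimes\cH_j$. For $s=3$ take it in $\cH_j^{\otimes3}$ if $j$ is even, and in $\Delta_8^\mp\otimes\cH_1\otimes\Delta_8^\pm$ if $r=8$, using \eqref{eq:triality}.

Embed each $V_i^\C$ unitarily and equivariantly in $\Delta_r$, and set
\begin{gather*}
\phi_i=\sum_\alpha(e_\alpha\cdot\sigma)\otimes e_\alpha\in\Delta(V)\otimes\Delta_r,
\end{gather*}
where $(e_\alpha)$ is an orthonormal basis of $V_i$. These spinors are invariant and homogeneous. For $h\ne i$, \eqref{eq:tilde} gives
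\begin{gather*}
\langle Q_h\phi_i,\phi_i\rangle=\sum_{k<l}\sum_\alpha\big\langle(J_{kl}e_\alpha)\cdot\sigma,\,e_\alpha\cdot\tilde J^{(h)}_{kl}\sigma\big\rangle=-4\sum_{k<l}\big\langle\tilde J^{(i)}_{kl}\sigma,\tilde J^{(h)}_{kl}\sigma\big\rangle=-4\langle Q_{ih}\sigma,\sigma\rangle .
\end{gather*}
So the matrix $(\langle Q_h\phi_i,\phi_i\rangle)_{h,i}$ is symmetric. Its column sums $\langle Q\phi_i,\phi_i\rangle=\binom r2d_r$ are all equal, and hence so are its row sums. By Lemma~\ref{lem:B}, $\sum_iB^{\phi_i}=4\,\Id$.

The spinor $\phi_1$ does not interact with the others, since it involves the opposite half of $\Delta_r$. This settles $s\le2$. For $s=3$ and $|z|=1$, the endomorphism of $\phi_1+\phi_2+z\phi_3$ is $4\,\Id+R(z)$, where $R$ is real linear in $z\in\C$. The parities of $\phi_2$ and $\phi_3$ differ exactly in the second and third factors. Therefore the symmetric endomorphism $R(z)$ is determined by its block in $\operatorname{Hom}_K(V_2,V_3)\cong\R$, and it vanishes for some unit $z$.

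\emph{Step 3. In a real rank, let $V$ be the sum of an odd number $s$ of copies of an irreducible module $V_1$. If $s\ge3$ or $j=1$, then $1\in\cT(V)$.}

The largest eigenvalue of $-\frac\ii2\tilde J_{12}$ on $\Delta^1(V_1)$ is $j-\frac12$. Its eigenspace is $V_1^\C\cdot\psi_{J_{12}}$, whose weights have the form $(j-\frac12,\pm\frac12,\dots,\pm\frac12)$. The largest of them is dominant, so it equals $(j-1,0,\dots,0)+\varpi$, where $\Gamma_\varpi$ is a spin module. A vector of this weight generates an irreducible submodule
\begin{gather*}
U_0\subset V_1^\C\cdot\cU(V_1).
\end{gather*}
All representations of $K$ are self-dual in a real rank. If $j=1$, then $U_0$ is a spin module. If $j$ is even, Lemma~\ref{lem:reps}(2), applied to $\cH_j\subset\cH_{j-1}^{\otimes2}$ and $\C\subset\Gamma_\varpi^{\otimes2}$, gives $\cH_j\subset U_0^{\otimes2}$. Since $U_0$ occurs in $V_1^\C\otimes\cH_j$, we get $V_1^\C\subset U_0\otimes\cH_j\subset U_0^{\otimes3}$. As $\C\subset U_0^{\otimes2}$, in both cases $U_0^{\otimes s}$ contains a spin module, and Lemma~\ref{lem:cyclic} applies.

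\emph{Conclusion.} If the rank is not real, $V$ is a sum of spin modules and Step 1 suffices. In a real rank, a spin module is the sum of two copies of an irreducible module. Isotypic modules of odd length are covered by Steps 2 and 3. Every other module is obtained by adding spin modules to zero or to one of the reducible modules of Step 2, so it is good by Step 1.
\end{proof}

\subsubsection{Dimension $16$, rank $9$ and dimension $128$, rank $16$}\label{sec:exceptional}

Here $V$ is irreducible. Hence $m\in\cT(V)$ if and only if $m-2\lambda_1$ is even and nonnegative for some highest weight $\lambda\ne0$ of $\Delta(V)$. We apply Theorem~\ref{thm:Pa} to $\fk\oplus V=\mathfrak f_4$ and $\mathfrak e_8$.

For $\mathfrak f_4$ the highest weights form the well-known triplet $(2,0,0,0)$, $(1,1,1,0)$, $(\frac32,\frac12,\frac12,\frac12)$, see \cite{GKRS}. Thus $\cT(V)=\{m\ge2\}$.

For $\mathfrak e_8$ we have $\rho_\fk=(7,6,\dots,0)$ and
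\begin{gather*}
|\lambda+\rho_\fk|^2=|\rho_\fg|^2=620=12^2+11^2+\dots+5^2,
\end{gather*}
which forces $\lambda_1\ge5$. Consider $x=(12,11,10,9,8,7,6,\pm5)$. The roots of $\mathfrak e_8$ outside $\fk$ are the weights of a half-spin module. For a suitable choice of the sign, their products with $x$ are the numbers $34-\tau$, where $\tau$ is the sum of a subset of $\{5,\dots,12\}$ of odd cardinality. Such a sum is at most $33$ or at least $35$. Hence $x$ is regular and integral, and it gives a highest weight with $\lambda_1=5$.

The root $\mu$ corresponding to $\{10,11,12\}$ satisfies $\langle x,\mu\rangle=1$, so $x-\mu$ lies in the same Weyl orbit. Its largest coordinate in absolute value is $25/2$, which gives a highest weight with $\lambda_1=11/2$. Thus $\cT(V)=\{m\ge10\}$.

\subsubsection{Ranks $3$ and $4$}

Write $V=V_1\oplus\dots\oplus V_s$ with $\dim V_i=4$. Then $\Delta^1(V_i)$ is a spin module, and $K$ acts trivially on $\Delta^0(V_i)$, in which we choose an orthonormal basis $\sigma_+,\sigma_-$.

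A \emph{word} is a map $w\colon\{1,\dots,s\}\to\{*,+,-\}$ whose stars mark $p\ge1$ mutually isomorphic summands. Let $V_w$ be their sum and $P_w$ the projection onto it. Let $U_w$ be the tensor product of $\cU(V_w)\cong\Sigma^p$ with the vectors $\sigma_{w(i)}$ in the other places. By Lemma~\ref{lem:B}(2) and Remark~\ref{rem:34},
\begin{gather*}
B_{U_w}=\tfrac{p+2}{3}P_w .
\end{gather*}
If two words differ in at least three places, their spinors do not interact, because a product of two vectors from the summands alters at most two factors. Separating terms in this way is a familiar device in the study of moment maps, cf.\ \cite{Wi}.

\begin{Lemma}\label{lem:words}
Let $\cI$ be a set of $\ell$ mutually isomorphic summands, $P_\cI$ the projection onto their sum, and $1\le p\le\ell$. If $\ell\ne p+1$ or $2^{s-\ell}\ge\ell$, then $\Delta(V)$ contains a copy $U$ of $\Sigma^p$ $($for the factor of $K$ acting on these summands$)$ such that $B_U$ is a positive multiple of $P_\cI$.
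\end{Lemma}
\begin{proof}
For $\ell=p$ a single word suffices. Otherwise order $\cI$ cyclically, and take the $\ell$ cyclic shifts of the sequence consisting of $p$ stars, one minus sign and $\ell-p-1$ plus signs.

If $\ell\ge p+2$, each of the three letters occupies a nonempty proper arc. Hence two different shifts differ in at least three places, and we extend them by plus signs outside $\cI$. If $\ell=p+1$, they differ in two places, and we extend them by pairwise different sequences of signs. In both cases we get $\ell$ spinors in $\Delta(V)\otimes(\Sigma^p)^*$ which do not interact. Their sum has endomorphism $\frac{p(p+2)}3P_\cI$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:existence}]
Suppose first that $V$ is isotypic. Lemma~\ref{lem:words} shows that $m\in\cT(V)$ whenever $m\le s$ and $m\ne s-1$. For $s\ge4$ this includes $m=1,2$. For $s=1$ the only nontrivial submodule of $\Delta(V)$ which is irreducible is $\Sigma^1$, so exactly the odd $m$ occur.

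Let $s=2$ or $3$. The representation $\Sigma^{s-1}$ occurs $s$ times in $(\Sigma^1)^{\otimes(s+1)}$. The $s$ words with one plus sign and $s-1$ stars satisfy $\sum P_w=(s-1)\Id$. Thus $s+1\in\cT(V)$ by Lemma~\ref{lem:criterion}, and it remains to exclude $m=s-1$.

For $m=s-1$, the only nontrivial constituent of $\Delta_r^{\otimes m}$ which occurs in $\Delta(V)$ is $\Sigma^{m}$, and it has multiplicity one in $\Delta_r^{\otimes m}$. So we would need a balanced copy of $\Sigma^m$. The space $(\Delta(V)\otimes(\Sigma^{m})^*)^K$ has a basis indexed by the $2s$ words with $s-1$ stars. It is a nontrivial representation of $C=\Sp(s)$ of dimension $2s$, hence the standard one, and $C$ is transitive on its unit sphere. Therefore $B_U$ is conjugate to the singular endomorphism $B_{U_w}$ for every copy $U$ of $\Sigma^m$. This proves $s-1\notin\cT(V)$.

Finally let $r=4$ with multiplicities $a,b\ge1$, say $a\le b$. Note that
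\begin{gather*}
\Delta_4=\Sigma^1_+\oplus\Sigma^1_-,\qquad\Delta_4^{\otimes2}\supset\Sigma^2_+\oplus\Sigma^2_-\oplus2\big(\Sigma^1_+\otimes\Sigma^1_-\big).
\end{gather*}
Lemma~\ref{lem:words} applies to both isotypic components with $p=1$, and also with $p=2$ if $a\ge2$. So it remains to show that $2\in\cT(V)$ when $V_+=V_1$.

For $i\ge2$, tensoring $\Delta^1(V_1)\otimes\Delta^1(V_i)$ with fixed spinors gives a copy of $\Sigma^1_+\otimes\Sigma^1_-$ with endomorphism $P_1+P_i$. This suffices for $b=1$. For $b=2$ and $b\ge3$ use, respectively,
\begin{gather*}
2\,\Id=(P_1+P_2)+(P_1+P_3)+P_{\{2,3\}},\qquad\Id=(P_1+P_2)+P_{\{3,\dots,s\}} .
\end{gather*}
In each case Lemma~\ref{lem:words} realizes the last term, up to a positive factor, by a copy of $\Sigma^2_-$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Special Riemannian holonomy}\label{sec:holonomy}

We now pass to manifolds. Let $(F,\Psi)$ be an almost even-Clifford Hermitian structure of rank $r\ge3$ on $M^n$, modelled on the module $V$.

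\subsection{From even-Clifford structures to parallel spinors}

The pairs of frames of $TM$ and $F$ which identify a tangent space with $V$ form a principal bundle $P$ with group
\begin{gather*}
G=(K\times C)/\big\{\big(z,\Psi(z)^{-1}\big)\mid z\in Z_F\big\}.
\end{gather*}
Here $(g,c)$ acts by $\Psi(g)c\in\SO(V)$ and by the class of $g$ in $K/Z_F$. The structure is parallel if and only if the connection given by the Levi-Civita connection and $\theta$ reduces to $P$.

\begin{Lemma}\label{lem:global}
Suppose that $P$ reduces to the image $G'$ of $K\times C'$, for a Lie subgroup $C'\subset C$. Let $\phi\in\Delta_n\otimes\Delta_r^{\otimes m}$ be a twisted pure spinor which induces $V$ and is fixed by $C'$. Then $M$ has a twisted Spin structure with auxiliary bundle $F$, and a twisted pure spinor field in $S(M,F,m)$ inducing $\Psi$. This field is parallel if the connection reduces to $G'$.
\end{Lemma}
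\begin{proof}
Denote the lifts to $\Spin(n)$ by tildes, and consider the homomorphism
\begin{gather*}
K\times C'\longrightarrow\Spin(n)\times K,\qquad(g,c)\longmapsto(\tilde g\tilde c,g).
\end{gather*}
Its image fixes $\phi$. It maps the kernel of $K\times C'\to G'$ onto a subgroup $Z\subset\{\pm1\}\times Z_F$. Since $Z$ fixes $\phi$, it does not contain $(-1,1)$. Extend the structure group along $G'\to(\Spin(n)\times K)/Z$. The constant function $\phi$ on the $G'$-bundle defines the required field.
\end{proof}

\begin{Theorem}\label{thm:converse}
Let $M^n$ be a Riemannian manifold with an almost even-Clifford Hermitian structure $(F,\Psi)$ of rank $r\ge3$. If $r=4$, assume that its module is not asymmetric. Then $M$ has a twisted Spin structure with auxiliary bundle $F$ and a twisted pure spinor field $\phi\in\Gamma(S(M,F,n/4))$ inducing $\Psi$. For every metric connection $\theta$ on $F$, the field $\phi$ is parallel if and only if $\Psi$ is parallel.
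\end{Theorem}
\begin{proof}
Apply Lemma~\ref{lem:global}, with $C'=C$, to the spinor of Proposition~\ref{prop:canonical}. The remaining implication, from $\phi$ parallel to $\Psi$ parallel, is \cite[Theorem 4.5]{HS}.
\end{proof}

\begin{Corollary}
Let $r\ge3$, $r\ne4$. A Riemannian manifold carries a parallel twisted pure spinor of rank $r$ if and only if it has a parallel even-Clifford Hermitian structure of rank $r$. For a simply connected manifold, allowing $F$ to be projective, this holds if and only if its holonomy algebra lies in $\Psi(\fk)\oplus\fc$ for some module structure $\Psi$ of rank $r$ on a tangent space.
\end{Corollary}
\begin{proof}
Only the sufficiency of the holonomy condition remains. Take $Z_F$ to be the centre of $K$. Since $\Psi$ is injective on $\fk$, the group $G$ embeds in $\SO(n)$, and it contains the connected holonomy group. The homomorphism $G\to K/Z_F$ then defines $F$ and a parallel structure.
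\end{proof}

From now on $M$ is complete and simply connected, and $\Psi$ is parallel. Let $\cT(M)$ be the set of $m$ for which $\Psi$ is induced by a parallel twisted pure spinor in $S(M,F,m)$, for some twisted Spin structure. Let $\fc_M$ be the projection to $\fc$ of the holonomy algebra of $P$, which lies in $\fk\oplus\fc$. It is also the projection of the Riemannian holonomy algebra.

\begin{Lemma}\label{lem:principle}
The set $\cT(M)$ is given by the criterion of Lemma~{\rm\ref{lem:criterion}}, with the $U_i$ required to lie in $\Delta(V)^{\fc_M}$.
\end{Lemma}
\begin{proof}
A parallel pure spinor inducing $\Psi$ is annihilated by the holonomy algebra and by the diagonal action of $\fk$, hence by $\fc_M$. Conversely, apply Lemma~\ref{lem:global} with $C'$ the connected subgroup with Lie algebra $\fc_M$. The holonomy group is connected, so it lies in $G'$.
\end{proof}

\subsection{Ranks $3$ and $4$}

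We use the following facts about a parallel structure of rank $3$ in dimension $4a\ge8$ \cite[Chapter~14]{Be}. The metric is Einstein, and the curvature operator acts on $\Psi(\fk)\subset\bigwedge^2V$ as a fixed nonzero multiple of the scalar curvature. If the scalar curvature is nonzero, $M$ is irreducible. Otherwise $M$ is hyper-K\"ahler, and by the theorems of de Rham and Berger it is a product of a flat factor and of factors with holonomy $\Sp(a_i)$, all preserved by $\Psi$.

The spinors of $\R^{4a}$ fixed by $\Sp(a)$ form a space of dimension $a+1$ \cite{Wa}, which is therefore $\cU(\R^{4a})\cong\Sigma^a$. Note also that $a(a+2)$ is the largest eigenvalue of $Q$ on $\Delta(\R^{4a})$.

We call an irreducible de Rham factor \emph{dominant} if its dimension is more than half that of the manifold. A flat factor counts here as a product of lines.

\begin{Lemma}\label{lem:dominant}
Let $r=3$ and $n=4a\ge8$.
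\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $M$ has a dominant factor, then every invariant $\phi\in\Delta(V)^{\fc_M}\otimes W$ with $B^\phi$ scalar satisfies $Q\phi=a(a+2)\phi$.
\item[$(2)$] Otherwise $\Delta(V)^{\fc_M}$ contains a copy of $\Sigma^0$ if $a$ is even, and a balanced copy of $\Sigma^1$ if $a$ is odd.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Suppose that the scalar curvature is nonzero. The curvature operator has image in $\Psi(\fk)\oplus\fc_M$ and preserves both of these orthogonal summands. Choose an adapted orthonormal eigenbasis $A_\nu$, with eigenvalues $\mu_\nu$. By the first Bianchi identity, $\sum\mu_\nu\tilde A_\nu^2$ is a scalar, as in the Lichnerowicz formula. On $\Delta(V)^{\fc_M}$ this operator is a nonzero multiple of $Q$. So $Q$ is constant there, and equal to its value $a(a+2)$ on $\cU(V)$.

In the hyper-K\"ahler case write $V=V_1\oplus V_2$, where $V_1$ is tangent to the dominant factor and $\dim V_i=4a_i$, $a_1>a_2\ge0$. Let $|\phi|=1$. By \eqref{eq:trace}, $\langle Q_i\phi,\phi\rangle=ta_i$ for a number $t$ independent of~$i$. Since $Q_1-Q_2=Q_{11}-Q_{22}$,
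\begin{gather*}
t(a_1-a_2)\ge a_1(a_1+2)-a_2(a_2+2)=(a_1-a_2)(a+2).
\end{gather*}
Hence $\langle Q\phi,\phi\rangle=ta\ge a(a+2)$. As this is the largest eigenvalue of $Q$, the assertion follows.

(2) Now $M$ is reducible, hence hyper-K\"ahler. Split $V$ into the tangent spaces of the non-flat factors and flat submodules of dimension $4$. While there are at least four summands, merge the two smallest. This yields $V=V_1\oplus V_2\oplus V_3$ with $\dim V_i=4a_i$ and $0\le a_i\le a/2$. The space
\begin{gather*}
\cU(V_1)\otimes\cU(V_2)\otimes\cU(V_3)\cong\Sigma^{a_1}\otimes\Sigma^{a_2}\otimes\Sigma^{a_3}
\end{gather*}
is fixed pointwise by $\prod\Sp(a_i)$, so it lies in $\Delta(V)^{\fc_M}$. If $a$ is even, it contains $\Sigma^0$ by the Clebsch--Gordan formula.

Let $a$ be odd, so that $1\le a_i\le(a-1)/2$, and put $N=(\Sigma^{a_1}\otimes\Sigma^{a_2}\otimes\Sigma^{a_3}\otimes\Sigma^1)^K$. For $\phi\in N$, the endomorphism $B^\phi$ commutes with $\prod\Sp(a_i)$, so it is scalar on each $V_i$. By \eqref{eq:trace}, we need a unit $\phi\in N$ with $\langle Q_i\phi,\phi\rangle=3a_i/a$ for all $i$.

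Each summand of $\Sigma^{a_i}\otimes\Sigma^1=\Sigma^{a_i+1}\oplus\Sigma^{a_i-1}$ contributes one line to $N$, so $\dim N=2$. On $N$ we have $Q_i=\sum\tilde J^{(i)}_{kl}f_{kl}$, which on the line coming from $\Sigma^p$ equals $\frac12\big(a_i(a_i+2)+3-p(p+2)\big)$. Thus $v_i=Q_i-1$ has eigenvalues $\pm(a_i+1)$. Also $v_1+v_2+v_3=0$, since $Q=3$ on $N$.

Identify the traceless Hermitian operators on $N$ with Euclidean $\R^3$, the length being the nonnegative eigenvalue. The functions $v\mapsto\langle v\phi,\phi\rangle$, for unit $\phi$, are exactly the linear forms of norm one. The $v_i$ are the sides of a triangle with side lengths $a_i+1$. By Heron's formula, its squared inradius is
\begin{gather*}
\frac{x_1x_2x_3}{x_1+x_2+x_3}\ge\frac13,\qquad\text{where}\quad x_i=\frac{a+1}2-a_i\ge1 .
\end{gather*}
Let $u$ be the linear form on the plane of the triangle with $u(v_i)=3a_i/a-1$; these three numbers add up to zero. Since $|u(v_i)|<1$, the oscillation of $u$ on the triangle is less than $1$. The triangle contains a disc of diameter greater than $1$, so $|u|<1$. An extension of $u$ to a form of norm one on $\R^3$ provides $\phi$.
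\end{proof}

\begin{Corollary}
If $r=3$ and $M$ has a dominant factor, for instance if $M$ is irreducible, then $\cT(M)=\{n/4,\,n/4+2,\,n/4+4,\dots\}$.
\end{Corollary}
\begin{proof}
These exponents come from $\cU(V)$. No others occur, by Lemmas~\ref{lem:dominant}(1) and \ref{lem:reps}(1) if $n\ge8$, and by Theorem~\ref{thm:existence} if $n=4$.
\end{proof}

For $r=4$ the isotypic decomposition is parallel, so $M=M_+\times M_-$ and $\fc_M=\fc_{M_+}\oplus\fc_{M_-}$. Theorem~\ref{thm:converse} leaves only the following case, up to interchanging the factors.

\begin{Theorem}\label{thm:rank4}
Let $M=M_+\times M_-$ be complete and simply connected, with a parallel even-Clifford Hermitian structure of rank $4$, where $\dim M_+=4a>\dim M_-=4b>0$. The structure is induced by a parallel twisted pure spinor if and only if $M_+$ has no dominant factor. In that case one can take $m=n/4$.
\end{Theorem}
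\begin{proof}
Suppose that $M_+$ has a dominant factor and that $\phi$ is such a spinor. By \eqref{eq:rank4}, $B^\phi_\pm=\Id$. Apply \eqref{eq:trace} in rank $3$ to $V_+$ and to $V_-$. Using Lemma~\ref{lem:dominant}(1) for $M_+$, we get
\begin{gather*}
3a=a(a+2)|\phi|^2,\qquad3b\le b(b+2)|\phi|^2,
\end{gather*}
which contradicts $a>b$.

If there is no dominant factor, take $U_+\subset\Delta(V_+)$ from Lemma~\ref{lem:dominant}(2), and let $U=U_+\otimes\cU(V_-)$. By Remark~\ref{rem:34}, $B_U$ equals $0$ or $1/a$ on $V_+$, and $(b+2)/3$ on $V_-$. Since
\begin{gather*}
\frac1a<\frac{b+2}3<\frac{a+2}3,
\end{gather*}
formula \eqref{eq:canonical4} shows that $\Id$ is a positive combination of $B_U$ and $B_{\cU(V)}$. The representations $U$ and $\cU(V)$ are not isomorphic, and both occur in $\Delta_4^{\otimes(a+b)}$. Lemma~\ref{lem:principle} finishes the proof.
\end{proof}

For example, the product structure of rank $4$ on $\mathbb{HP}^a\times\mathbb{HP}^b$, $a,b\ge1$, is induced by a parallel twisted pure spinor if and only if $a=b$.

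\subsection{Rank $r\ge5$}

\begin{Theorem}\label{thm:exponents}
Let $M^n$ be complete and simply connected, with a parallel even-Clifford Hermitian structure of rank $r\ge5$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $M$ is flat, then $\cT(M)=\cT(V)$ is given by Theorem~{\rm\ref{thm:existence}}.
\item[$(2)$] If $n=8$, then $\cT(M)$ consists of all $m\ge1$ when the Riemannian holonomy algebra lies in $\Psi(\fk)$, and of all even $m\ge2$ otherwise.
\item[$(3)$] In all other cases $M$ or its dual appears in Table~{\rm\ref{tab}}, and $\cT(M)$ is given by the last column.
\end{enumerate}
\end{Theorem}
\begin{proof}
If $\fc_M=0$, then $\cT(M)=\cT(V)$ by Lemma~\ref{lem:principle}. This gives (1) and the first part of (2).

Let $n=8$ and $\fc_M\ne0$. The submodule $\cU(V)$ provides all even $m$. Since $V$ is irreducible, $\fc_M$ contains a complex structure $I$. The kernel of $\tilde I$ lies in one half-spinor space and contains $\cU(V)\cong\cH_1$, so it lies in $\Delta^0(V)$. Hence no odd $m$ occurs.

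The first assertion of (3) is \cite[Theorem 2.14]{MS}. The holonomy algebra $\fh$ is irreducible on $V$, so $V$ is isotypic. In the seven rows of the table, $\fc$ is then $\mathfrak{sp}(s)$, $\mathfrak u(s)$, $\mathfrak{so}(s)$, $0$, $\mathfrak u(1)$, $\mathfrak{sp}(1)$, $0$. Comparing dimensions gives $\fh=\Psi(\fk)\oplus\fc$. For $U\subset\Delta(V)^\fc$, the symmetric endomorphism $B_U$ commutes with $\fh$, so every nontrivial irreducible $U\subset\Delta(V)^\fc$ is balanced.

It remains to find the least integral and the least half-odd value of $\lambda_1$ among the nonzero highest weights $\lambda$ of $\Delta(V)^\fc$. By Theorem~\ref{thm:Pa}, the highest weights are the dominant $\lambda$ for which
\begin{gather*}
x=(\lambda+\rho_\fk,\rho_\fc)
\end{gather*}
lies in the Weyl orbit of $\rho_\fg$. The ranks $9$ and $16$ were treated in Section~\ref{sec:exceptional}.

\emph{Ranks $5$ and $6$.} For $r=5$ we have $\rho_\fg=(s+2,\dots,1)$ and $\rho_\fc=(s,\dots,1)$, which leaves one choice for $x$. For $r=6$, the coordinates of $x$ are a permutation of $(\frac{s+3}2,\dots,-\frac{s+3}2)$. The $s$ coordinates belonging to ${\rm U}(s)$ must be consecutive and have sum zero, so again $x$ is unique. In both cases $\Delta(V)^\fc=\cU(V)\cong\cH_s$.

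\emph{Rank $8$.} In the standard coordinates of $\mathfrak{so}(s+8)$, removing $\rho_\fc$ from $\rho_\fg$ leaves the two choices $(\frac s2+3,\frac s2+2,\frac s2+1,\pm\frac s2)$. They give the $s$-th Cartan powers of the two irreducible $8$-dimensional representations which do not occur in $V^\C$. In our coordinates on $\fk$, these powers have $\lambda_1=s$ and $\lambda_1=s/2$.

\emph{Ranks $10$ and $12$.} Here $C$ is connected and contains $-\Id$. The lift of $-\Id$ anticommutes with vectors and fixes $\cU(V)\subset\Delta^0(V)$. Hence $\Delta(V)^\fc\subset\Delta^0(V)$, and $\lambda$ has integer coordinates.

For $r=10$ we need $|\lambda+\rho_\fk|^2=|\rho_{\mathfrak e_6}|^2=78$. If $\lambda_1\le1$, the left side is at most $55$, so $\lambda_1\ge2$. Take $\lambda+\rho_\fk=(6,5,4,1,0)$, which has the right length. The products of $x$ with the roots outside $\fh$ have the form $8-\tau$, where $\tau$ is the sum of a subset of $\{1,4,5,6\}$. No such sum equals $8$. So $x$ is regular and integral, and $\lambda_1=2$ occurs.

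For $r=12$ we have $|\rho_{\mathfrak e_7}|^2=\frac{399}2$ and $|\rho_\fc|^2=\frac12$, so $|\lambda+\rho_\fk|^2=199$. If $\lambda_1\le2$, the left side is at most $139$, so $\lambda_1\ge3$. Take $\lambda+\rho_\fk=(8,7,6,5,4,\pm3)$, which has the right length. For a suitable choice of the sign, the products of $x$ with the roots outside $\fh$ are $16-\tau$ and $17-\tau$, where $\tau$ is the sum of a subset of $\{3,\dots,8\}$ of even cardinality. Such a sum is at most $15$ or at least $18$. So $x$ is regular and integral, and $\lambda_1=3$ occurs.

Lemmas \ref{lem:reps}(1) and \ref{lem:principle} now give the last column of Table~\ref{tab}.
\end{proof}

\end{document}
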